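\documentclass{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\La}{\mathcal{L}_a}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\T}[1]{U_{[#1]}}
\newcommand{\eps}{\epsilon}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Sharp free boundary regularity \\ for two-phase fractional almost minimizers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider almost minimizers of the two-phase fractional Bernoulli functional of order $s\in(0,1)$, with no assumption of sign, symmetry or harmonicity. For the gauge $r^\alpha$, $0<\alpha<2$, we prove that the free boundary is $C^{1,\alpha/2}$ outside a closed set of dimension at most $n-3$. For a general gauge $\omega$ it is $C^1$ outside such a set provided $\sqrt\omega$ is a Dini function. Both the exponent and the Dini condition are optimal. For $s$ close to $1$ we show that the singular set obeys the dimension bound of the classical Alt-Caffarelli problem, which is new even for minimizers.
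\end{abstract}
\maketitle

\section{Introduction}

\subsection{The Fractional Alt-Caffarelli-Friedman Functional}
Fix $n\ge2$, $0<s<1$ and $a=1-2s$. We write $X=(x,y)\in\R^n\times\R$ and $x=(x',x_n)$, and we identify the thin space $\{y=0\}$ with $\R^n$. The solid ball $B_r(x)\subset\R^{n+1}$ and the thin ball $\B_r(x)\subset\R^n$ are always centered on the thin space. Set $d\mu=|y|^adX$ and $\La=\Delta+\frac ay\partial_y$. For $\lambda^\pm>0$ we consider
\[
J(u,\Omega)=\int_\Omega|\nabla u|^2\,d\mu+\int_{\Omega\cap\{y=0\}}\big(\lambda^+\chi_{\{u>0\}}+\lambda^-\chi_{\{u<0\}}\big)\,dx
\]
on the weighted space $H^1(\Omega,\mu)$. The free boundaries are $F^\pm(u)=\Omega\cap\partial\{\pm u(\cdot,0)>0\}$, and $F(u)$ is their union. Through the extension of \cite{CS}, $J$ is the analogue for $(-\Delta)^s$ of the energies of \cite{AC,ACF}.

The study of nonnegative minimizers began in \cite{CRS}. Flat free boundaries are $C^{1,\gamma}$ by \cite{DR} for $s=1/2$ and by \cite{DSS} for all $s$. For sign-changing minimizers the two free boundaries are disjoint, by \cite{AP,A}. The model solution is
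\[
U(X)=U(x_n,y),\qquad U(t,y)=\Big(\frac{t+\sqrt{t^2+y^2}}2\Big)^s .
\]
Let $n^*(s)\le\infty$ be the least $n$ for which some nonzero, nonnegative, even, $s$-homogeneous minimizer is not a multiple of a rotation of $U$. By \cite{DS1} for $s=1/2$ and \cite{EKPSS} for all $s$, we have $n^*(s)\ge3$, and the singular set of a minimizer has dimension at most $n-n^*(s)$. The value of $n^*(s)$ is asked for in \cite{FR}, and we know of no better lower bound for any $s$. The corresponding number $n^*(1)$ for the classical problem satisfies $5\le n^*(1)\le7$ by \cite{JS,DJ}. The recent preprint \cite{O} shows $n^*(1)=7$; see also the survey \cite{F}.

\subsection{Almost Minimizers}
A \emph{gauge} is a nondecreasing function $\omega:(0,\infty)\to[0,\infty)$ with $\omega(0+)=0$. A \emph{competitor} for $u$ in a ball $B$ is an element of $u+H^1_0(B,\mu)$.

\begin{definition}\label{d:am}
A function $u\in H^1(\Omega,\mu)$ is an \emph{almost minimizer} with gauge $\omega$ if
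\[
J(u,B_r(x))\le J(v,B_r(x))+\omega(r)\big(r^n+J(v,B_r(x))\big)
\]
for every $B_r(x)\Subset\Omega$ and every competitor $v$.
\end{definition}

For the classical functionals, the free boundary of almost minimizers was studied in \cite{DET}. Two earlier papers treat $J$, both with $\omega(r)=\kappa r^\alpha$ and without the term $\omega(r)r^n$. De Silva and Savin \cite{DS3} take $s=1/2$ and $u\ge0$. They prove that $F(u)$ has locally finite $\HH^{n-1}$ measure and is $C^{1,\gamma}$, for some small $\gamma$, outside a set of dimension $n-3$. Allen and Smit Vega Garcia \cite{AS} allow all $s$ and both signs, but assume that $u$ is even in $y$ and that $\La u=0$ off the thin space. They prove $C^{0,s}$ regularity, separation of the free boundaries, and that flatness implies $C^{1,\gamma}$ for some small $\gamma$. Definition \ref{d:am} includes both classes.

\subsection{Main Results}
The first result removes the structural assumptions, finds the exponent, and bounds the singular set.

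\begin{theorem*}[Regularity of the free boundary, see Theorems \ref{t:growth}, \ref{t:sep}, \ref{t:flat} and \ref{t:sing}]
Let $u$ be an almost minimizer with any gauge $\omega$. Then $u(\cdot,0)$ is locally $C^{0,s}$ and $F^+(u)\cap F^-(u)=\emptyset$. There is a relatively closed set $\Sigma(u)\subset F(u)$, empty if $n<n^*(s)$ and of Hausdorff dimension at most $n-n^*(s)$ otherwise, with the following properties.
\begin{enumerate}
\item $F(u)\setminus\Sigma(u)$ is locally Reifenberg flat with vanishing constant.
\item If $\int_0^1\sqrt{\omega(r)}\,\frac{dr}r<\infty$, then $F(u)\setminus\Sigma(u)$ is a $C^1$ hypersurface and $F(u)$ has locally finite $\HH^{n-1}$ measure.
\item If $\omega(r)=\kappa r^\alpha$ with $0<\alpha<2$, then $F(u)\setminus\Sigma(u)$ is locally $C^{1,\alpha/2}$.
\end{enumerate}
\end{theorem*}

The second result says that this cannot be improved.

\begin{theorem*}[Optimality, see Theorem \ref{t:sharp}]
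The exponent in (3) is optimal for every $s$ and every $\alpha\in(0,2)$. If $\alpha\le2s$, it is optimal even within the class of \cite{AS}. Among gauges with $\omega(r)/r^2$ nonincreasing, the Dini condition in (2) is necessary for $C^1$ regularity.
\end{theorem*}

The third result improves the bound $n^*(s)\ge3$ when $s$ is near $1$.

\begin{theorem*}[The singular set for $s$ near $1$, see Theorem \ref{t:s1}]
There is $s_0<1$ such that $n^*(s)\ge n^*(1)$ for $s_0<s<1$.
\end{theorem*}

For such $s$, minimizers and almost minimizers therefore have no singular points when $n\le4$. With \cite{O} this holds for $n\le6$, and $\dim\Sigma(u)\le n-7$ in higher dimensions. None of our proofs depends on \cite{O}. We also prove a Weiss formula (Proposition \ref{p:weiss}), which answers a question in the last section of \cite{AS}.

\subsection{Outline of the Paper}
In \cite{DS3,AS} an energy error $\sigma$ is turned into a pointwise error by interpolation, and this loses a large power of $\sigma$. We instead replace $u$, at each scale, by a minimizer $v$ of $J(v)+\sqrt\sigma\int|y||v-u|$. This is the device behind Ekeland's principle \cite{E}. The function $v$ lies within $\sqrt\sigma$ of $u$ in a weighted $L^1$ norm, and it solves the free boundary problem with a right-hand side of size $\sqrt\sigma$. The main task is to improve the flatness of $v$ starting from $L^1$ information only.

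Sections \ref{S:opt} and \ref{S:nondeg} contain the basic estimates. Sections \ref{S:comp} and \ref{S:cpt} linearize the problem for $v$. The hodograph variable and the linearized problem come from \cite{DR,DSS}, and our barriers are variants of those in \cite{DS2,AS}. We use the half-relaxed limits of \cite{BP} in place of a Harnack inequality. Section \ref{S:reg} proves the first theorem, whose counterparts for the perimeter are in \cite{T,AmP}. Section \ref{S:sharp} proves the second, using a calibration of Weierstrass type (compare \cite{CEF}). Section \ref{S:s1} proves the third, following the strategy used in \cite{CV} for nonlocal minimal surfaces.

\section{Optimal regularity}\label{S:opt}

In this section we prove the energy bound, a compactness lemma and the Weiss formula. Multiplying $u$ by a constant, we assume throughout that
\[
\lambda^+=\lambda_s:=\frac{4^{1-s}s^2\pi}{\sin\pi s}.
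\]
Statements about $F^-(u)$ follow by considering a multiple of $-u$. We write
\[
D(u,B)=\int_B|\nabla u|^2d\mu,\qquad u_{x,r}(X)=\frac{u((x,0)+rX)}{r^s},\qquad \|w\|=\int_{B_1}|y||w|\,dX,\qquad \|w\|_r=\|w_{0,r}\|.
\]
Thus $\|w\|_r=r^{-n-2-s}\int_{B_r}|y||w|$. Constants may depend on $n,s,\lambda^-$ and on the number $K$ below.

Equations for $\La$ are meant weakly, and we use the standard theory of \cite{FKS}. Even solutions are smooth, and odd solutions are $y|y|^{-a}$ times a smooth even function \cite{STV}. If $\La h=0$ in $B_r$ and $\theta<1$, Almgren's formula gives (see \cite[Section 2]{A})
\begin{equation}\label{e:decay}
D(h,B_{\theta r})\le\theta^{n+2-2s}D(h,B_r)\ \text{ for even }h,\qquad D(h,B_{\theta r})\le\theta^{n+2s}D(h,B_r)\ \text{ for odd }h.
\end{equation}
The \emph{Poisson extension} of a function on $\R^n$ is its convolution with $c_{n,s}|y|^{2s}|X|^{-n-2s}$.

\begin{lemma}\label{l:lin}
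Let $w\ge0$ be an even function in $H^1(B_1,\mu)$, and let $R<1$.
\begin{enumerate}
\item If $\La w\ge-\delta|y|^{2s}$ in $B_1$, then $w\le C_R(\|w\|+\delta)$ in $B_R$.
\item If this inequality holds off the thin space and $w=0$ on $\B_1$, then $w\le C_R(\|w\|+\delta)|y|^{2s}$ in $B_R$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\La|y|^{2+2s}=4(1+s)|y|^{2s}$, adding $\delta|y|^{2+2s}$ reduces to $\delta=0$. A nonnegative subsolution is locally bounded by its $L^p(\mu)$ norm for any $p>0$. For $p<1-s$ that norm is at most $C\|w\|$, by H\"older's inequality. This proves (1). In (2), $w$ is a subsolution across the thin space, so (1) applies. Let $x_0\in\B_R$ and $r=(1-R)/2$. In the upper half of $B_r(x_0)$, compare $w$ with $C\|w\|$ times the Poisson extension of a smooth nonnegative function that vanishes near $x_0$ and equals $1$ outside $\B_{r/2}(x_0)$.
\end{proof}

\begin{theorem}\label{t:growth}
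Let $u$ be an almost minimizer in $B_1$ with $\omega(1)$ small. Then $J(u,B_r(x))\le C(1+J(u,B_1))r^n$ for $x\in\B_{3/4}$ and $r\le1/4$. Consequently $u(\cdot,0)\in C^{0,s}_{\rm loc}(\B_{3/4})$.
\end{theorem}

\begin{proof}
We argue as in \cite{A,AS}. Let $h$ be the $\La$-harmonic replacement of $u$ in $B_r=B_r(x)$. Then
\[
D(u-h,B_r)=D(u,B_r)-D(h,B_r)\le\omega(r)D(u,B_r)+Cr^n .
\]
By \eqref{e:decay}, $\Phi(r)=r^{-n}D(u,B_r)$ satisfies $\Phi(\theta r)\le2(\theta^{1-|a|}+\theta^{-n}\omega(r))\Phi(r)+C\theta^{-n}$. Choose $\theta$, and then $\omega(1)$, so that the coefficient is at most $1/2$, and iterate. The last claim follows from Campanato's criterion and the trace inequality $\inf_c\int_{\B_r}|u-c|^2\le Cr^{2s}D(u,B_r)$.
\end{proof}

Let $\A(K,\sigma)$ be the set of even functions $u$ on $B_1$ such that
\[
J(u,B_r(x))\le Kr^n\qquad\text{and}\qquad J(u,B_r(x))\le J(v,B_r(x))+\sigma r^n
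\]
for all $B_r(x)\subset B_1$ and all competitors $v$. It suffices to test even $v$.

Split an almost minimizer into its even and odd parts, $u=u_e+u_o$. Then $u_e$ has the same trace as $u$, and $J(v+u_o)=J(v)+D(u_o)$ for even $v$. We may therefore replace $u$ by $u_e$. After localizing, rescaling, and multiplying $\omega$ by a constant, Theorem \ref{t:growth} lets us assume
\begin{equation}\tag{H}
u_{x,r}\in\A(K,\omega(r))\qquad\text{whenever }B_r(x)\subset B_1 .
\end{equation}

\begin{lemma}\label{l:cpt}
Let $u_k\in\A(K,\sigma_k)$ with $\sigma_k\to0$. Suppose that $\|u_k\|$ is bounded, or that $u_k(x_k,0)$ is bounded for some points $x_k$ in a compact subset of $\B_1$. Then a subsequence converges weakly in $H^1(B_1,\mu)$, strongly in $L^2(\mu)$, and locally uniformly on $\B_1$ to a local minimizer $u$ with $J(u,B_r(x))\le Kr^n$.
\end{lemma}

\begin{proof}
The convergence follows from the Poincar\'e inequality and the uniform H\"older bound on the traces, and $J$ is lower semicontinuous under it. Take $B_r(x)\Subset B_1$ whose boundary is not charged by the weak limit of $|\nabla u_k|^2d\mu$. Let $w$ be a competitor for $u$ in this ball, extended by $u$. Let $\eta$ be a cutoff equal to $1$ in $B_r(x)$ and supported in $B_{r+t}(x)$. Test $u_k$ with $\eta w+(1-\eta)u_k$, and let $k\to\infty$ and then $t\to0$. This gives $J(u,B_r(x))\le J(w,B_r(x))$. Almost every radius is admissible.
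\end{proof}

In particular, at $x\in F(u)$ the \emph{blow-ups} $\lim u_{x,r_k}$, $r_k\to0$, exist along subsequences and are global minimizers.

\begin{proposition}\label{p:weiss}
Assume {\rm(H)} and let $W(r)=J(u_{x,r},B_1)-s\int_{\partial B_1}|y|^au_{x,r}^2$. Then for a.e.\ $r$
\[
rW'(r)\ge-n\omega(r)+\int_{\partial B_1}|y|^a(X\cdot\nabla u_{x,r}-su_{x,r})^2 .
\]
If $\int_0^1\omega(r)\frac{dr}r<\infty$, all blow-ups at points of $F(u)$ are $s$-homogeneous.
\end{proposition}

\begin{proof}
We follow \cite{W,A}. Write $v=u_{x,r}$, and let $z$ be the $s$-homogeneous function equal to $v$ on $\partial B_1$. Differentiation in polar coordinates gives
\begin{align*}
r\frac d{dr}J(v,B_1)&=n\big(J(z,B_1)-J(v,B_1)\big)+\int_{\partial B_1}|y|^a(v_\nu^2-s^2v^2),\\
r\frac d{dr}\int_{\partial B_1}|y|^av^2&=2\int_{\partial B_1}|y|^av(v_\nu-sv).
\end{align*}
Since $J(z,B_1)\ge J(v,B_1)-\omega(r)$, the inequality follows. If $u(x,0)=0$, then $W$ is bounded. Under the Dini condition the last term in the inequality is thus integrable against $dr/r$. By weak lower semicontinuity it vanishes for every blow-up.
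\end{proof}

\section{Nondegeneracy and separation of the free boundaries}\label{S:nondeg}

In this section we transfer two results of Allen from minimizers to almost minimizers. Let $v$ be a minimizer. By \cite[Theorem 4.1]{A}, $v(x,0)>0$ implies $\sup_{B_r(x)}v\ge cr^s$. By \cite[Theorem I]{A}, $F^+(v)\cap F^-(v)=\emptyset$, and $\pm v\ge0$ in a solid neighborhood of each point of $F^\pm(v)$.

\begin{lemma}\label{l:nondeg}
There are $c_0,\sigma_0>0$ such that, if $u\in\A(K,\sigma_0)$, $B_r(x)\subset B_1$ and $u(x,0)>0$, then $\sup_{\B_r(x)}u\ge c_0r^s$. The same holds for $-u$.
\end{lemma}

\begin{proof}
Let $v$ be a minimizer as in Lemma \ref{l:cpt} with $v\le c_0$ on $\B_1$. Suppose that $v(x,0)>0$ for some $x\in\B_{1/2}$. Then $\|v\|\le C$, and Lemma \ref{l:lin} applied to $(v-c_0)^+$ gives $cr^s\le\sup_{B_r(x)}v\le c_0+Cr^{2s}$ for $r\le1/4$. This is false if $r$, and then $c_0$, are small. Hence $v\le0$ on $\B_{1/2}$.

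By Lemma \ref{l:cpt} there is therefore $\sigma_0$ with the following property: if $u\in\A(K,\sigma_0)$, $u(0)>0$ and $u\le c_0$ on $\B_1$, then $u\le c_04^{-s}$ on $\B_{1/4}$. The function $u_{0,1/4}$ satisfies the same hypotheses. Iterating gives $u(0)\le0$, a contradiction. The lemma follows by scaling.
\end{proof}

So, in Lemma \ref{l:cpt}, every interior limit of points of $F^\pm(u_k)$ lies in $F^\pm(u)$.

\begin{theorem}\label{t:sep}
Every almost minimizer satisfies $F^+(u)\cap F^-(u)=\emptyset$.
\end{theorem}

\begin{proof}
A blow-up at a common point would be a minimizer $v$ with $0\in F^+(v)\cap F^-(v)$.
\end{proof}

For a unit vector $e\in\R^n$ and $b\in\R$, put $\T{e,b}(X)=U(x\cdot e+b,y)$ and $\T{b}=\T{e_n,b}$.

\begin{lemma}\label{l:rough}
For each $\tau>0$ there is $\eta>0$ such that, if $u\in\A(K,\eta)$, $|b|\le1$ and $\|u-\T{e,b}\|\le\eta$, then $\T{e,b-\tau}\le u\le\T{e,b+\tau}$ on $\B_{7/8}$.
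\end{lemma}

\begin{proof}
By Lemma \ref{l:cpt}, $|u-\T{e,b}|\to0$ locally uniformly on $\B_1$ as $\eta\to0$. For small $\eta$, Lemma \ref{l:nondeg} then gives $u\ge0$ on $\B_{7/8}$, and $u=0$ where $x\cdot e+b\le-\tau/2$. The remaining inequalities follow from the uniform convergence.
\end{proof}

\section{Comparison subsolutions and supersolutions}\label{S:comp}

In this section we introduce the penalized problem and prove a maximum principle for its flat solutions. We write $\rho=\sqrt{t^2+y^2}$ for functions of $(t,y)$, with $t=x_n$ for functions of $X$. Set $L=\{x_n=y=0\}$ and $P=\{x_n\le0,\ y=0\}$. Direct computation gives $\La U=0$ off $P$, and
\begin{gather}
U_t=U_\rho=\frac{sU}\rho\ge\frac{c|y|^{2s}}{\rho^{1+s}},\qquad|U_{tt}|\le\frac{CU_t}\rho,\qquad|U_{ty}|\le\frac{CU_t}{|y|},\label{e:U}\\
\exp(sp)\,U(t,y)=U(t\cosh p+\rho\sinh p,\,y)\qquad(p\in\R).\label{e:boost}
\end{gather}
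Wherever $y\ne0$ and $v>0$, there is a unique number $\psi_v$ with $v=U(\psi_v,y)$, namely
\[
\psi_v=v^{1/s}-\frac{y^2}{4v^{1/s}} .
\]
Suprema and infima involving $\psi_v$ are taken over $y\ne0$.

For a unit vector $e\in\R^n$ and $y\neq0$, let $\mathbf V_e(z,y)=(U_te,U_y)$, evaluated at the point $(t,y)$ where $U=z$. Let $\mathbf V_e(z,y)=0$ for $z\le0$. By \eqref{e:U}, $\mathbf V_e$ is Lipschitz in $z$ with constant $C/|y|$. Define
\[
\E_e(u,B)=\int_B|\nabla u-\mathbf V_e(u,y)|^2d\mu .
\]
If $u=U(\psi,y)$, the integrand is $U_t(\psi,y)^2|\nabla\psi-e|^2$. The next lemma is proved in the Appendix.

\begin{lemma}\label{l:calib}
If $u\ge0$ is even and $v$ is a competitor in $B=B_r(x)$, then $J(u,B)\le J(v,B)+\E_e(u,B)$. In particular, each $\T{e,b}$ is a minimizer.
\end{lemma}

\begin{lemma}\label{l:cone}
Let $v\ge0$ be an even $s$-homogeneous minimizer. If $\{v(\cdot,0)>0\}$ is nonempty and either contains or is contained in $\{x\cdot e>0\}$, then $v=\T{e,0}$.
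\end{lemma}

\begin{proof}
On the unit sphere, $v$ and $\T{e,0}$ are positive Dirichlet eigenfunctions of the spherical part of $\La$ on their positivity sets. Both have eigenvalue $s(n-s)$, and these sets are connected and nested. The function with the smaller set thus minimizes the Rayleigh quotient on the larger one, so $v=c\,\T{e,0}$. Now $v$ is a minimizer both for $\lambda^+=\lambda_s$ and for $\lambda^+=c^2\lambda_s$. Subtracting the first variations along $X\mapsto X+t\eta(X)e$ gives $c=1$.
\end{proof}

Let $\delta\ge0$ be small, and suppose that an even function $v$ satisfies
\begin{equation}\label{e:pen}
J(v,B_1)\le J(w,B_1)+\delta\|v-w\|\qquad\text{for all even competitors }w .
\end{equation}
If $v-w\in H^1_0(B_r(x),\mu)$, the H\"older and Poincar\'e inequalities give
\[
\|v-w\|\le Cr^{2+s}\big(r^n+J(v,B_r(x))+J(w,B_r(x))\big).
\]
Hence $v$ is an almost minimizer with gauge $C\delta r^{2+s}$. Variations off the thin space give
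\begin{equation}\label{e:eq}
|\La v|\le\delta|y|^{2s}
\end{equation}
there. Since its trace is continuous, $v$ is continuous, and \eqref{e:eq} then holds also in $\{v>0\}$.

\begin{definition}
A \emph{$\delta$-solution} is an even function $v$ that satisfies \eqref{e:pen} and has $J(v,B_r(x))\le Kr^n$ for all $B_r(x)\subset B_1$.
\end{definition}

If $v$ is a $\delta$-solution, then $v_{x,r}$ is a $\delta r^{2+s}$-solution and (H) holds with $\omega(r)=C\delta r^{2+s}$. By Proposition \ref{p:weiss}, its blow-ups are homogeneous. We call $v$ \emph{$\eps$-flat} in a ball if $\T{-\eps}\le v\le\T{\eps}$ there.

\begin{lemma}\label{l:mp}
Let $q(x')$ be a quadratic polynomial and $\beta>0$. There are $A,C,\eta>0$, with $A$ depending only on $q$, for which the following holds. Let $v$ be a $\delta$-solution that is $\eps$-flat in $B_1$, with $\eps\le\eta$ and $\delta\le\eta\eps$. Put $\phi=(\psi_v-x_n)/\eps$ and $G^\pm=q\mp(\beta\rho+A\rho^2)$. Then for $B_r(x_0)\subset B_1$,
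\[
\sup_{B_r(x_0)}\pm(\phi-G^\pm)\le\sup_{B_r(x_0)\setminus B_{r/2}(x_0)}\pm(\phi-G^\pm)+C\eps .
\]
The constants are uniform for $s\in[1/2,1)$.
\end{lemma}

\begin{proof}
We treat the upper sign; the other is symmetric. Let $d(x)$ be the signed distance to $\{x_n=-\eps q(x')\}$, positive above. In $\B_2$ it is smooth, with $d=x_n+\eps q+O(\eps^2)$ and $|\Delta d|\le C_q\eps$. With $\varrho=\sqrt{d^2+y^2}$, set
\[
V=f(\varrho)U(d,y),\qquad f(\varrho)=\exp\big(-s\eps(\beta+A\varrho)\big).
\]
By \eqref{e:boost}, $\psi_V$ is continuous in the whole ball and $\psi_V=x_n+\eps G^++O(\eps^2)$. Using \eqref{e:U} and $1+a+2s=2$, we find in $\{V>0\}$
\[
\La V=\Big(f''+\frac{2f'}\varrho\Big)U+\Delta d\;\partial_d(fU)=\big(-2A\eps+\Delta d+O(\eps^2)\big)U_t(d,y).
\]
Take $A=C_q+1$. Then $\La V\le-c\eps|y|^{2s}$ there, so $V-v$ is a strict supersolution wherever both functions are positive. The same holds for small translates of $V$.

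Replace $V$ by the translate $V(\cdot+\tau e_n)$ for which $\inf_{B_r(x_0)}(\psi_V-\psi_v)=0$. Then $\tau=\eps\sup_{B_r(x_0)}(\phi-G^+)+O(\eps^2)$ and $v\le V$ in $B_r(x_0)$. If the lemma fails with $C$ large, the infimum is approached along points $Y_j=(x_j,y_j)\to Y\in\overline{B_{r/2}(x_0)}$. Thus $\psi_v(Y_j)\to t_0:=\psi_V(Y)$, and $v(Y)=V(Y)$. There are three cases.

\emph{Case 1: $V(Y)>0$.} This contradicts the strong maximum principle.

\emph{Case 2: $V(Y)=0$ and $t_0<0$.} Here $V-v$ is a positive supersolution in an upper half ball centered at $Y$. The boundary Harnack principle \cite[Theorem 2.4]{CRS} gives $V-v\ge c'|y|^{2s}$ near $Y$, for some $c'>0$. But $V(Y_j)$ and $v(Y_j)$ both have the form $U(t_0+o(1),y_j)$, so their difference is $o(|y_j|^{2s})$.

\emph{Case 3: $V(Y)=0$ and $t_0=0$.} If the trace of $v$ vanished near $Y$, Lemma \ref{l:lin} would give $v\le C'|y|^{2s}$ near $Y$, and hence $t_0<0$. So $Y\in F^+(v)\cap F^+(V)$. A blow-up of $v$ at $Y$ is then a nonnegative homogeneous minimizer with nonzero trace, lying below $\exp(-s\eps\beta)\T{e,0}$ for some $e$. This contradicts Lemma \ref{l:cone}.
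\end{proof}

\section{Compactness}\label{S:cpt}

In this section we linearize flat $\delta$-solutions.

\begin{proposition}\label{p:lin}
Let $v_k$ be $\delta_k$-solutions that are $\eps_k$-flat in $B_1$, with $\eps_k\to0$ and $\delta_k/\eps_k\to0$. Then a subsequence of $\phi_k=(\psi_{v_k}-x_n)/\eps_k$ converges uniformly in $B_{1/2}\setminus\{y=0\}$ to a function $h$ that is continuous in $B_{1/2}$. Moreover $|h|\le1$, and
\[
|h(X)-h(0)-\xi\cdot x'|\le C|X|^2\qquad\text{for some }|\xi|\le C .
\]
\end{proposition}

\begin{proof}
\emph{Step 1: convergence away from $L$.} We have $|\phi_k|\le1$. On compact subsets of $B_1\setminus L$, \eqref{e:U} gives
\[
w_k:=\frac{v_k-U}{\eps_k}=U_t\,\phi_k\,(1+O(\eps_k)).
\]
On such sets $w_k$ vanishes on $P$, and $|\La w_k|\le o(1)|y|^{2s}$ off $P$. By the Caccioppoli inequality, a subsequence converges in $L^2_{\rm loc}(\mu)$ to a solution $w$ in $B_1\setminus P$ that vanishes on $P\setminus L$. Apply Lemma \ref{l:lin} and interior estimates to $|w_k-w|$. This shows that $\phi_k\to h:=w/U_t$ locally uniformly in $B_1\setminus L$. The function $h$ is smooth there and even in $y$.

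\emph{Step 2: $h$ is almost independent of the angle.} In the coordinates $(x',\rho,\zeta)$ with $\zeta=x_n/\rho$,
\begin{equation}\label{e:polar}
\frac{\La(U_th)}{U_t}=\Delta_{x'}h+h_{\rho\rho}+\frac{\mathcal Jh}{\rho^2},\qquad\mathcal J=(1-\zeta^2)\partial_\zeta^2+2(s-\zeta)\partial_\zeta .
\end{equation}
Here $\mathcal J$ is the Jacobi operator for the weight $m(\zeta)=(1-\zeta)^{-s}(1+\zeta)^s$ on $(-1,1)$. Its eigenvalues are $-j(j+1)$, $j\ge0$. Let $h_0(x',\rho)$ be the $m$-average of $h$, and let $H(x',\rho)$ be the $L^2(m)$ norm of $h-h_0$. Then $h_0$ is harmonic in $(x',\rho)$ for $\rho>0$, and $\Delta_{x'}H+H_{\rho\rho}\ge2H/\rho^2$ weakly.

The last inequality says that $H/\rho^2$ is a subsolution of $\Delta_{x'}+\partial_\rho^2+\frac4\rho\partial_\rho$. Equivalently, it is subharmonic in $(x',z)\in\R^{n-1}\times(\R^5\setminus\{0\})$, where $\rho=|z|$. Since it is $O(|z|^{-2})=o(|z|^{-3})$, the set $\{z=0\}$ is removable. The mean value inequality gives $H\le C\rho^2$ in $B_{7/8}$.

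By \eqref{e:polar}, $U_t(h-h_0)$ solves the same equation as $w$. Lemma \ref{l:lin} and interior estimates, on balls of radius comparable to $\rho$, now yield
\begin{equation}\label{e:ang}
|h-h_0|\le C\rho^2\qquad\text{in }B_{3/4}\setminus L .
\end{equation}

\emph{Step 3: the condition on $L$.} Let $h^*(X)$ and $h_*(X)$ be the upper and lower limits of $\phi_k(Y)$ as $k\to\infty$ and $Y\to X$. They are upper and lower semicontinuous respectively, and both equal $h$ off $L$. We claim that for $\beta>0$ and $q(x')$ quadratic, $h^*-q+\beta\rho$ has no local maximum on $L$.

Suppose it has one at $x_0$. Form $G^+$ from $q+|x'-x_0'|^2$ and $\beta/2$. Then $h^*-G^+$ has a strict maximum at $x_0$ in a small closed ball. Letting $k\to\infty$ in Lemma \ref{l:mp} gives a contradiction. In the same way, $h_*-q-\beta\rho$ has no local minimum on $L$.

\emph{Step 4: reflection.} For $(x',z)\in\R^{n-1}\times\R$ put $g^*(x',z)=h_0(x',|z|)$ if $z\ne0$, and $g^*(x',0)=h^*(x',0,0)$. Define $g_*$ likewise. By \eqref{e:ang}, $g^*$ is upper semicontinuous.

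Let $\mathcal D\subset\R^n$ be the ball of radius $2/3$. Let $f\in C(\overline{\mathcal D})$ be harmonic and even in $z$, with $f\ge g^*$ on $\partial\mathcal D$. For $\beta>0$, the function $g^*-f+\beta|z|$ is harmonic off $\{z=0\}$. So it attains its maximum on $\partial\mathcal D\cup\{z=0\}$. If it did so at an interior point $(x_0',0)$, then \eqref{e:ang} would give
\[
h^*\le\text{const}+f(x',\rho)-\beta\rho+C\rho^2\le q(x')-\tfrac\beta2\rho
\]
near that point, for some quadratic $q$, with equality at the point. Step 3 excludes this. Letting $\beta\to0$, we get $g^*\le f$.

Hence $g^*$ lies below the Poisson integral of its values on $\partial\mathcal D$. Similarly $g_*$ lies above that of its own values. The two sets of boundary values agree a.e., and $g_*\le g^*$. Therefore $g^*=g_*$ is harmonic in $\mathcal D$, even in $z$, and bounded by $1$. The equality $h^*=h_*$ gives the uniform convergence. The expansion follows from Taylor's formula and \eqref{e:ang}.
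\end{proof}

\section{Free boundary regularity}\label{S:reg}

In this section we prove the first main theorem. We begin by showing that, for $\delta$-solutions, the $L^1$ distance to $U$ controls flatness linearly. Set
\[
E=\|v-U\|+\delta,\qquad\tau_v(x)=\inf\{\tau\ge0:\ \T{-\tau}\le v\le\T{\tau}\text{ at }(x,0)\}.
\]

\begin{lemma}\label{l:three}
Let $v$ be a $\delta$-solution with $E$ small.
\begin{enumerate}
\item If $\tau_v\le\tau\le1$ in $\B_1$, then $v$ is $(\tau+CE)$-flat in $B_{1/2}$.
\item For each $\gamma>0$ there is $\eta_1>0$ such that, if $\tau_v\le\eps\le\eta_1$ in $\B_1$ and $E\le\eta_1\eps$, then $\tau_v\le\gamma\eps$ in $\B_{1/4}$.
\item For each $\tau\in(0,1/16]$ there is $\eta_2>0$ such that, if $E\le\eta_2$, then $\tau_v\le\tau$ in $\B_{3/4}$ and $\tau_v\le CE$ in $\B_{3/4}\cap\{|x_n|\ge1/4\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The functions $(v-\T{\tau})^+$ and $(\T{-\tau}-v)^+$ have zero trace and are at most $|v-U|$. By Lemma \ref{l:lin} they are at most $CE|y|^{2s}$ in $B_{1/2}$. Now use $U_t\ge c|y|^{2s}$.

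(2) Otherwise there is a sequence of counterexamples with $\eps_k\to0$ and $E_k/\eps_k\to0$. By (1) they are $2\eps_k$-flat in $B_{1/2}$, so Proposition \ref{p:lin} applies in that ball. The limit $h$ vanishes because $\|v_k-U\|/\eps_k\to0$. This contradicts the uniform convergence in $B_{1/4}$.

(3) Lemma \ref{l:rough} gives $\tau_v\le\tau$ in $\B_{7/8}$. If $x_n\le-1/4$, then $v(x,0)=0$ and $\tau_v(x)=0$. If $x_n\ge1/4$, then \eqref{e:eq} holds in all of $B_{1/8}(x)$. Lemma \ref{l:lin} then gives $|v-U|(x,0)\le CE$.
\end{proof}

\begin{proposition}\label{p:L1}
A $\delta$-solution with $E$ small is $CE$-flat in $B_{1/8}$.
\end{proposition}

\begin{proof}
We may assume $E>0$. Let $N=n+1+s$. Fix $\eta_1$ for $\gamma=2^{-N-2}$, then $\tau\le1/16$ with $2^{N+1}\tau\le\eta_1$, and then $\eta_2$. For $r\le1/2$, the rescaling of $v$ at a point $(x',0)$ with $|x'|<1/2$ has the quantity $E$ replaced by at most $Er^{-N-1}$. Put $r_E=(E/\eta_2)^{1/(N+1)}$ and $Q=\{|x'|<1/2,\ |x_n|<1/4\}$. For $x\in Q$, Lemma \ref{l:three}(3) at $(x',0)$ gives
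\begin{equation}\label{e:two}
\tau_v(x)\le\tau r\ \text{ if }\max(2|x_n|,r_E)\le r\le\tfrac12,\qquad\tau_v(x)\le CE|x_n|^{-N}\ \text{ if }2|x_n|\ge r_E .
\end{equation}
In particular $\tau_v\le Cr_E$ in $Q$.

Let $\ell(x)=\frac12-|x'|$ and $\Theta=\sup_Q\ell^N\tau_v$. We claim that $\Theta\le CE$. Assume $\Theta>0$, choose $x\in Q$ with $\ell(x)^N\tau_v(x)\ge\Theta/2$, and put $r=\ell(x)/2$.

If $r\le2r_E$, then $\Theta\le Cr_E^{N+1}\le CE$. If $r>2r_E$ and $|x_n|\ge r/4$, the claim follows from the second part of \eqref{e:two}.

In the remaining case, $\tau_v\le2^{N+1}\tau_v(x)$ on $\B_r(x',0)$, by the choice of $x$. Also $\eps:=2^{N+1}\tau_v(x)/r\le\eta_1$, by \eqref{e:two}. If $Er^{-N-1}\le\eta_1\eps$, then Lemma \ref{l:three}(2) on $B_r(x',0)$ would give $\tau_v(x)\le\tau_v(x)/2$. So $Er^{-N-1}>\eta_1\eps$, which is the claim.

Thus $\tau_v\le CE$ in $\B_{1/4}$, and Lemma \ref{l:three}(1) on $B_{1/4}$ finishes the proof.
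\end{proof}

We now return to almost minimizers. The next estimate is linear in $\sqrt\sigma$, and this is what gives the sharp exponent.

\begin{proposition}\label{p:decay}
For each $\gamma\in(0,1)$ there are $\theta\in(0,1/2)$, $\eps_0>0$ and $C$ for which the following holds. Let $u\in\A(K,\sigma)$ with $0\in F^+(u)$. Let $|b|\le1$ and $\|u-\T{e,b}\|\le\eps$, where $\eps+\sqrt\sigma\le\eps_0$. Then there are $e',b'$ with $|b'|\le\theta$ and
\[
|e'-e|+|b'-b|\le C(\eps+\sqrt\sigma),\qquad\|u-\T{e',b'}\|_\theta\le\theta^\gamma\eps+C\sqrt\sigma .
\]
\end{proposition}

\begin{proof}
We may assume $\sigma>0$. Lemma \ref{l:rough} and $0\in F^+(u)$ give $|b|\le\theta/2$, if $\eps_0$ is small in terms of $\theta$. Let $v$ minimize
\[
J(v,B_1)+\sqrt\sigma\,\|v-u\|
\]
among the even competitors for $u$; it exists by the direct method. Then
\[
J(v,B_1)+\sqrt\sigma\,\|v-u\|\le J(u,B_1)\le J(v,B_1)+\sigma .
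\]
Hence $\|v-u\|\le\sqrt\sigma$ and $J(v,B_1)\le K$. By the triangle inequality, $v$ satisfies \eqref{e:pen} with $\delta=\sqrt\sigma$. By Theorem \ref{t:growth}, $v_{-be,1/2}$ is a $\delta$-solution, with $K$ replaced by a constant depending only on $K$.

Let $\bar\eps=\eps+M\sqrt\sigma$ with $M\ge1$. Proposition \ref{p:L1}, after a rotation, gives
\[
|\psi_v-x\cdot e-b|\le C_1\bar\eps\qquad\text{in }B_{1/16}(-be).
\]
Fix $\theta\le1/64$. Take $M$ large and then $\eps_0$ small, both depending on $\theta$, so that $\bar\eps$ and $\delta/\bar\eps$ are as small as we wish. Proposition \ref{p:lin} and a contradiction argument then provide $e',b'$ with $|e'-e|+|b'-b|\le C\bar\eps$ and
\[
|\psi_v-x\cdot e'-b'|\le C_2\theta^2\bar\eps\qquad\text{in }B_{2\theta}(-be)\supset B_\theta .
\]
Here $C_2$ does not depend on $\theta$. Normalizing $e'$ costs only $O(\bar\eps^2)$, and $|b'|\le\theta$ if $\eps_0$ is small. Since $|y|U_t\le sU\le C\theta^s$ at the relevant points, we obtain $\|v-\T{e',b'}\|_\theta\le C_3\theta\bar\eps$. Finally $\|u-v\|_\theta\le\theta^{-n-2-s}\sqrt\sigma$. Choose $\theta$ with $C_3\theta\le\theta^\gamma$.
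\end{proof}

Call $x\in F^+(u)$ \emph{regular} if some blow-up at $x$ has the form $\T{e,0}$, and similarly on $F^-(u)$. Let $\Sigma(u)$ be the set of the remaining free boundary points.

\begin{theorem}\label{t:flat}
For $\gamma\in(0,1)$ there are $\eps_1>0$ and $C$ for which the following holds. Assume {\rm(H)} and $\|u-U\|+\omega(1)\le\eps_1$. Then all points of $F(u)\cap\B_{3/4}$ are regular, and there $F(u)$ is Reifenberg flat with vanishing constant. If also $\int_0^1\sqrt{\omega(t)}\frac{dt}t\le\eps_1$, then $F(u)\cap\B_{1/2}$ is a $C^1$ graph whose unit normal satisfies $|\nu(x_0)-\nu(x_1)|\le C\varpi(|x_0-x_1|)$, where
\[
\varpi(r)=\|u-U\|\,r^\gamma+\int_0^1\min\{1,(r/t)^\gamma\}\sqrt{\omega(t)}\,\frac{dt}t .
\]
For $\omega(r)=\kappa r^\alpha$ with $\alpha<2$, the choice $\gamma>\alpha/2$ gives $\varpi(r)\le C(\|u-U\|+\sqrt\kappa)\,r^{\alpha/2}$.
\end{theorem}

\begin{proof}
By Lemma \ref{l:rough}, $u\ge0$ on $\B_{7/8}$, and there $F(u)$ lies in a thin strip around $\{x_n=0\}$. Fix $x_0\in F(u)\cap\B_{3/4}$ and let $r_j=\theta^j/4$. Start from $e_n$ and $b=x_0\cdot e_n$, and iterate Proposition \ref{p:decay}. We obtain unit vectors $\nu_j$ and numbers $|b_j|\le r_j$ with
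\[
\|u(x_0+\cdot)-\T{\nu_j,b_j}\|_{r_j}\le\varepsilon_j,\qquad\varepsilon_0=C\|u-U\|,\qquad\varepsilon_{j+1}=\theta^\gamma\varepsilon_j+C\sqrt{\omega(r_j)},
\]
and
\[
|\nu_{j+1}-\nu_j|+|b_{j+1}-b_j|/r_j\le C\big(\varepsilon_j+\sqrt{\omega(r_j)}\big).
\]
The iteration never stops, because $\varepsilon_j\le C(\|u-U\|+\sqrt{\omega(1)})$. Moreover $\varepsilon_j\to0$ uniformly in $x_0$. By Lemma \ref{l:rough}, $b_j/r_j\to0$, and the Hausdorff distance in $\B_{r_j/2}(x_0)$ between $F(u)$ and a hyperplane is $o(r_j)$. This proves the first assertion.

Now assume the Dini condition. Since $\sqrt{\omega(r_j)}\le C\int_{r_j}^{2r_j}\sqrt\omega\,\frac{dt}t$, the recursion gives
\[
\sum_{i\ge j}\big(\varepsilon_i+\sqrt{\omega(r_i)}\big)\le C\varpi(r_j).
\]
So $\nu_j\to\nu(x_0)$, and $|\nu_j-\nu(x_0)|+|b_j|/r_j\le C\varpi(r_j)$. For $|b|,|b'|\le1$ we have
\[
c\,(|e-e'|+|b-b'|)\le\|\T{e,b}-\T{e',b'}\|\le C(|e-e'|+|b-b'|).
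\]
The upper bound holds because $|y|U_t\le sU$, and the lower bound because $U_t\ge c$ where $|y|\ge1/4$. Therefore
\[
\|u(x_0+\cdot)-\T{\nu(x_0),0}\|_r\le C\varpi(r)\qquad\text{for }r\le1/4 .
\]
Let $x_1\in F(u)\cap\B_{3/4}$ with $r=|x_0-x_1|\le1/8$. Comparing the two expansions on $B_r(x_0)\subset B_{2r}(x_1)$, we find
\[
|\nu(x_0)-\nu(x_1)|+\frac{|(x_0-x_1)\cdot\nu(x_1)|}r\le C\varpi(r).
\]
Also $|\nu-e_n|\le C\eps_1$. Hence each segment $\{x'\}\times(-\frac14,\frac14)$ with $|x'|<3/5$ meets $F(u)$ at most once. By Lemma \ref{l:rough} it meets it at least once. The last display shows that the resulting graph is differentiable with normal $\nu$, and that $\nu$ has the stated modulus.
\end{proof}

\begin{theorem}\label{t:sing}
Let $u$ be an almost minimizer. Then $\Sigma(u)$ is relatively closed. It is empty if $n<n^*(s)$, and $\dim\Sigma(u)\le n-n^*(s)$ otherwise. If $\int_0^1\sqrt\omega\,\frac{dr}r<\infty$, then $\HH^{n-1}(F(u))$ is locally finite.
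\end{theorem}

\begin{proof}
Theorem \ref{t:flat} applies in a small ball around each regular point, so $\Sigma(u)$ is closed. For the same reason, if $u_k\to v$ as in Lemma \ref{l:cpt} and the $u_k$ satisfy (H) with $\omega_k(1)\to0$, then interior limits of points of $\Sigma(u_k)$ lie in $\Sigma(v)$.

The minimizer $v$ has a sign near each free boundary point. So \cite[Theorems 1.1 and 1.2]{EKPSS} apply to it: its free boundary is $C^1$ outside a closed set that is empty for $n<n^*(s)$ and has dimension at most $n-n^*(s)$ otherwise. By Lemma \ref{l:cone}, that set contains $\Sigma(v)$.

If $n<n^*(s)$, a blow-up at a point of $\Sigma(u)$ is therefore impossible. Otherwise, suppose that $\HH^d(\Sigma(u))>0$ for some $d>n-n^*(s)$. Then there are $x\in\Sigma(u)$ and $r_k\to0$ with $\HH^d_\infty(\Sigma(u_{x,r_k})\cap\B_{1/2})\ge c>0$. Every open cover of $\Sigma(v)\cap\overline{\B_{1/2}}$, where $v$ is the blow-up, eventually covers these sets. So $\HH^d(\Sigma(v))>0$, a contradiction.

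For the last claim we use the covering argument of \cite{DS1}. Assume (H), with $\omega(1)+\int_0^1\sqrt\omega\,\frac{dr}r$ small. We assert that $F(u)\cap\B_{1/2}$ is covered by a set of $\HH^{n-1}$ measure at most $C$ and by finitely many balls $\B_{r_i/2}(x_i)$, with $B_{r_i}(x_i)\subset B_1$ and $\sum r_i^{n-1}\le1/2$.

If not, take a sequence of counterexamples converging to a minimizer $v$. Cover $\Sigma(v)\cap\overline{\B_{1/2}}$ by balls as above. Cover the rest of $F(v)\cap\overline{\B_{1/2}}$ by finitely many balls in which Theorem \ref{t:flat} applies to the late terms of the sequence. This contradicts their choice. Iterating the assertion in each $B_{r_i}(x_i)$ gives $\HH^{n-1}(F(u)\cap\B_{1/2})\le2C$.
\end{proof}

\section{Optimality}\label{S:sharp}

In this section we construct almost minimizers whose free boundary turns at a prescribed rate.

\begin{theorem}\label{t:sharp}
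Let $\omega>0$ be a gauge with $\omega(r)/r^2$ nonincreasing. In each case below there is an even function $u\ge0$ on $B_1$, with $0$ a regular free boundary point, such that $J(u,B_r(x))\le(1+\omega(r))J(v,B_r(x))$ for all $B_r(x)\subset B_1$ and all competitors $v$.
\begin{enumerate}
\item If $\int_0^1\sqrt\omega\,\frac{dr}r=\infty$, then $u$ can be chosen so that $F(u)$ has no tangent plane at $0$.
\item If $\omega(r)=\kappa r^\alpha$ with $0<\alpha<2$, then $u$ can be chosen so that $F(u)$ is not $C^{1,\gamma}$ at $0$ for any $\gamma>\alpha/2$.
\item If $\omega(r)=\kappa r^\alpha$ with $\alpha\le2s$, and $\gamma>\alpha/2$, then $u$ can be chosen so that $\La u=0$ off the thin space and $F(u)$ is not $C^{1,\gamma}$ at $0$.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Step 1: construction.} We may take $\omega$ constant on $[1,\infty)$. Let $\varepsilon(r)=c\int\sqrt{\omega(rt)}\chi(t)\,dt$, where $c$ is small and $\chi$ is a smooth probability density supported in $(\frac12,1)$. Then $\varepsilon$ is comparable to $c\sqrt\omega$ and nondecreasing, $\varepsilon(r)/r$ is nonincreasing, and $r|\varepsilon'|+r^2|\varepsilon''|\le C\varepsilon$. In case (2) take simply $\varepsilon=cr^{\alpha/2}$.

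Let $\vartheta'(r)=\varepsilon(r)/r$, with $\vartheta(0)=0$ in case (2), and let $e(r)=\sin\vartheta(r)\,e_1+\cos\vartheta(r)\,e_n$. Define
\[
\psi(X)=\frac{x\cdot e(|X|)}{\sqrt{1+(x\cdot e'(|X|))^2}},\qquad u=U(\psi,y).
\]
The free boundary is $\Gamma=\{x:x\cdot e(|x|)=0\}$. In case (1) it spirals, since $\vartheta\to-\infty$ as $r\to0$. In case (2) it is given by $x_n=-x_1\tan(2c|x|^{\alpha/2}/\alpha)$. The origin is regular because $\varepsilon(0+)=0$. It remains to check almost minimality.

Differentiation gives
\begin{equation}\label{e:psi}
|\nabla\psi-e(|X|)|\le C\varepsilon(|X|),\qquad|D^2\psi|\le C\frac{\varepsilon(|X|)}{|X|},\qquad|\nabla\psi|=1\ \text{ and }\ \psi_y=0\ \text{ on }\Gamma\setminus\{0\}.
\end{equation}
Rotating each sphere $\partial B_R$ by the angle $\vartheta(R)$ is a bi-Lipschitz map that preserves $\mu$ and turns $x\cdot e(|X|)$ into $x_n$. It follows that $J(u,B_r(x))\le Cr^n$.

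Fix $B=B_r(x_0)$ and a competitor $v$, which we may take nonnegative. Let $d=\operatorname{dist}(x_0,\Gamma)$ and let $M$ be a large constant. We show that
\begin{equation}\label{e:goal}
J(u,B)-J(v,B)\le C\varepsilon(r)^2J(u,B),
\end{equation}
which suffices when $c$ is small.

\emph{Step 2: the case $d\le Mr$.} If $|x_0|\ge4Mr$, let $e$ be the value of $\nabla\psi$ at a point of $\Gamma$ nearest to $x_0$. Then $|\nabla\psi-e|\le C\varepsilon(r)$ in $B$. If $|x_0|<4Mr$, let $e=e(r)$. Then $|\nabla\psi-e|\le C\varepsilon(r)(1+\log^+(r/|X|))$ in $B$. In both cases $\E_e(u,B)\le C\varepsilon(r)^2r^n$; in the second we sum over dyadic annuli. Also $D(u,B)\ge cr^n$, as one sees by integrating over $|y|\ge r/2$. So Lemma \ref{l:calib} gives \eqref{e:goal}.

\emph{Step 3: the case $d>Mr$.} Now $|\psi|$ is comparable to $d$ in $B$. We use the identity
\[
J(\max(v,w))+J(\min(v,w))=J(v)+J(w).
\]
If $\psi>0$ in $B$, then $u\ge w:=U((x-x_0)\cdot e_n+2r,y)$. Since $w$ is a minimizer, replacing $v$ by $\max(v,w)$ does not increase $J$, and it makes the trace positive. If $\psi<0$ in $B$, we likewise replace $v$ by $\min(v,w)$ with $w=U((x-x_0)\cdot e_n-2r,y)$, which makes the trace vanish.

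Let $h$ be the $\La$-harmonic replacement of $u$, taken in $B$ in the first case and in $B\setminus\{y=0\}$ in the second. Then
\[
J(u,B)-J(v,B)\le D(u-h,B)\le Cr^2\int_B|\La u|^2d\mu .
\]
We have
\[
\La u=U_t\,\La\psi+U_{tt}(|\nabla\psi|^2-1)+2U_{ty}\psi_y .
\]
Let $R=|x_0|\ge d$. By \eqref{e:psi}, $||\nabla\psi|^2-1|\le Cd\,\varepsilon(R)/R$ and $|\psi_y|\le C|y|\varepsilon(R)/R$ in $B$. So \eqref{e:U} gives $|\La u|\le CU_t\,\varepsilon(R)/R\le CU_t\,\varepsilon(r)/r$. Since $U_t\le C|\nabla u|$, \eqref{e:goal} follows.

\emph{Step 4: proof of (3).} Take the function $u$ above with $\varepsilon=cr^\beta$, where $\alpha/2<\beta<\min(\gamma,1)$ and $\beta\ne s$. Let $\bar u$ be its $\La$-harmonic replacement in $B_1\setminus\{y=0\}$, and let $g=u-\bar u$. The free boundary is unchanged.

By \eqref{e:goal}, the replacement $h$ of $u$ in $B_r(x_0)\setminus\{y=0\}$ satisfies $D(u-h,B_r(x_0))\le Cr^{n+2\beta}$. Applying \eqref{e:decay} to the odd reflection of $h-\bar u$ gives
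\[
D(g,B_{r/2}(x_0))^{1/2}\le2^{-n/2-s}D(g,B_r(x_0))^{1/2}+Cr^{n/2+\beta}.
\]
So for $x_0\in\B_{1/4}$ we get $D(g,B_r(x_0))\le Cr^{n+2\min(\beta,s)}\le Cr^{n+\alpha}$. Comparison with the Poisson extension of $C|\cdot-x|^s$ also gives $|\bar u(x,y)-u(x,0)|\le C|y|^s$. We now repeat Steps 2 and 3 for $\bar u$, with a larger $M$.

If $d\le Mr$, the Lipschitz bound on $\mathbf V_e$ and Hardy's inequality $\int g^2y^{-2}d\mu\le C\int g_y^2\,d\mu$ give
\[
\E_e(\bar u,B)\le2\E_e(u,B)+CD(g,B)\le Cr^{n+\alpha}.
\]
Moreover $D(\bar u,B)\ge cr^n$ for small $r$.

If $d>Mr$ and $\psi>0$, then $\bar u\ge cd^s\ge w$ in $B$. The error in Step 3 is then at most $2D(u-h,B)+2D(g,B)\le Cr^{n+\alpha}$, while $J(\bar u,B)\ge cr^n$.

If $d>Mr$ and $\psi<0$, then Lemma \ref{l:lin} gives $0\le\bar u\le Cd^{-s}|y|^{2s}\le w$ in $B$. In this case the error is zero.

Thus $J(\bar u,B)\le(1+Cr^\alpha)J(v,B)$ for balls near the origin. A dilation replaces $C$ by $\kappa$.
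\end{proof}

\begin{remark}
The restriction $\alpha\le2s$ in (3) reflects a rigidity similar to the one in \cite{JP}. Suppose that $\alpha>2s$ and $\La u=0$ off the thin space. Near a point where $u(\cdot,0)\ne0$, test with $u\pm r^{s+\alpha/2}\varphi$, where $\varphi$ is a bump function at scale $r$. This gives $|\int\nabla u\cdot\nabla\varphi\,d\mu|\le Cr^{n+\alpha/2-s}$. Summing over a partition of unity with $O(r^{-n})$ elements and letting $r\to0$, we find that $\La u=0$ exactly in $\{u\ne0\}$.
\end{remark}

\section{The singular set for $s$ close to $1$}\label{S:s1}

In this section we let $s_k\to1$, and all constants are independent of $k$. Put $a_k=1-2s_k$ and $d\mu_k=(1-s_k)|y|^{a_k}dX$. The measures $\mu_k$ converge weakly to Lebesgue measure on the thin space, and $(1-s_k)\lambda_{s_k}\to1$. The definition of $U$ and formulas \eqref{e:U} and \eqref{e:polar} remain valid for $s=1$. The barrier in the proof of Lemma \ref{l:lin} is uniform for $s\in[\frac12,1]$. So for these $s$,
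\begin{equation}\label{e:bar}
\La w\ge0\ \text{ and }\ w\le1\ \text{ in }B_1\cap\{y>0\},\quad w\le0\ \text{ on }\B_1\quad\Longrightarrow\quad w\le Cy^{2s}\ \text{ in }B_{1/2}\cap\{y>0\}.
\end{equation}

\begin{lemma}\label{l:s1}
Let $v_k$ be uniformly bounded even minimizers in $B_1$ of $\int|\nabla v|^2d\mu_k+\Lambda_k|\{v(\cdot,0)>0\}|$, where $\Lambda_k\to\Lambda\in[0,\infty)$. Assume that $v_k\ge0$ or $\Lambda_k=0$. Then a subsequence converges locally uniformly in $B_1$ to a function $v$ with $\mathcal L_{-1}v=0$ off the thin space. Its trace $f$ is a local minimizer of $\int|\nabla f|^2+\Lambda|\{f>0\}|$.
\end{lemma}

\begin{proof}
Since $|v_k|$ is a subsolution, the Caccioppoli inequality bounds the energies locally. By harmonic replacement and \eqref{e:decay}, the quantity $r^{-n/2}\|\nabla v_k\|_{L^2(B_r(x),\mu_k)}$ increases by at most a constant when $r$ is halved. So the energy $I$ of $v_k$ in the cylinder $\B_r(x)\times(-r,r)$ is at most $Cr^n\log^2(1/r)$ for small $r$.

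Let $\bar v_k$ be the average of $v_k$ over $0<y<r$ with respect to $y^{a_k}dy$. Jensen's inequality, and the bound $|v_k(x,y)-v_k(x,0)|^2\le Cy^{2s_k}\int_0^rt^{a_k}(\partial_yv_k)^2dt$, give
\begin{equation}\label{e:avg}
\int_{\B_r(x)}|\nabla\bar v_k|^2\le r^{2s_k-2}I,\qquad\int_{\B_r(x)}|\bar v_k-v_k(\cdot,0)|^2\le C(1-s_k)r^{2s_k}I .
\end{equation}
By the Poincar\'e inequality and Campanato's criterion, the traces are locally equi-H\"older. By \eqref{e:bar} and interior estimates, the $v_k$ are locally equicontinuous. This gives the convergence and the equation.

For fixed $r$ we have $\bar v_k\to f$. The first inequality in \eqref{e:avg}, which holds over any thin set, then shows that the limit energy of $f$ in $\B_R(x)$ is at most the lower limit of the energies of $v_k$ in $B_{R+t}(x)$, for every $t>0$. Let $\tilde f$ be a bounded competitor for $f$ in $\B_R(x)$, extended by $f$. Test $v_k$ with $\eta(X)\tilde f(x)+(1-\eta(X))v_k$, where $\eta$ and the radius $R$ are chosen as in Lemma \ref{l:cpt}. On the transition shell, $\int|\tilde f-v_k|^2d\mu_k\to0$. Letting $k\to\infty$ and then $t\to0$ proves the minimality of $f$.
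\end{proof}

\begin{theorem}\label{t:s1}
There is $s_0<1$ such that $n^*(s)\ge n^*(1)$ for $s_0<s<1$.
\end{theorem}

\begin{proof}
Suppose not. Since $n^*(1)$ is finite, there are $n<n^*(1)$, $s_k\to1$, and nonzero, nonnegative, even, $s_k$-homogeneous minimizers $u_k$ that are not rotations of $U$. Here $U$ is taken with exponent $s_k$ when compared with $u_k$, and with exponent $1$ in the limit. By \eqref{e:bar}, a homogeneous solution of degree less than $2s$ with zero trace vanishes identically. So the trace of $u_k$ is nonzero.

\emph{Step 1: uniform nondegeneracy.} By \cite{AC} there is $c_1>0$ such that a nonnegative classical minimizer bounded by $c_1$ in $\B_1$ vanishes in $\B_{1/2}$. If the $v_k$ in Lemma \ref{l:s1} satisfy $0\le v_k\le c_1$ and $\Lambda=1$, their limit is therefore at most $Cc_1y^2$ in $B_{1/4}$, by \eqref{e:bar}. Fix $\theta\le1/4$ with $C\theta\le1/2$. For large $k$, every nonnegative minimizer bounded by $c_1$ in $B_1$ is then bounded by $c_1\theta^{s_k}$ in $B_\theta$. Iterating, we get
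\begin{equation}\label{e:und}
u_k(x,0)>0\quad\Longrightarrow\quad\sup_{B_r(x)}u_k>c_1r^{s_k}\quad\text{for all }r>0 .
\end{equation}
In particular $M_k:=\sup_{B_1}u_k\ge c_1$.

\emph{Step 2: the cones become flat.} By Lemma \ref{l:s1}, a subsequence of $u_k/M_k$ converges to a nonzero $1$-homogeneous function. Its trace is nonzero, nonnegative and $1$-homogeneous, hence not harmonic. So $\Lambda>0$, which means that $M_k$ stays bounded.

Thus $u_k\to v$ along a subsequence, and the trace of $v$ is a nonzero classical minimizing cone. Since $n<n^*(1)$, it equals $x_n^+$ after a rotation. Then $v-U$ is $1$-homogeneous with zero trace, so $v=U$.

Fix $\tau>0$. Near a thin point with $x_n\le-\tau/2$ we have $U\le Cy^2/\tau$. So \eqref{e:und} shows that $u_k$ vanishes at all such points of $\B_2$, for large $k$. Hence $\T{-\tau}\le u_k\le\T{\tau}$ on $\B_2$. Applying \eqref{e:bar} as in Lemma \ref{l:three}(1), we find that $u_k$ is $2\tau$-flat in $B_1$ for large $k$. Therefore
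\[
\eps_k:=\min_{|e|=1}\ \sup_{B_1}|\psi_{u_k}-x\cdot e|\to0,
\]
and $\eps_k>0$ by assumption. Rotate each $u_k$ so that the minimum is attained at $e_n$.

\emph{Step 3: linearization.} We check that Proposition \ref{p:lin} holds for this sequence. Define $\phi_k$ and $w_k$ as in its proof. Near thin points with $x_n>0$, Lemma \ref{l:s1} with $\Lambda_k=0$ shows that a subsequence of $w_k$ converges uniformly, and that the limit has harmonic trace.

Near $P\setminus L$ we have $|w_k|\le C|y|^{2s_k}$. Interior estimates give $|\nabla_xw_k|\le C|y|^{2s_k-1}$, and \eqref{e:bar} improves this to $C|y|^{2s_k}$. Repeating the argument gives the same bound for $D^2_xw_k$. For $y>0$, the quotient $f_k=w_k/y^{2s_k}$ is bounded and solves
\[
\partial_y(y^{1+2s_k}\partial_yf_k)=-y^{1+2s_k}\Delta_xf_k .
\]
Hence $|\partial_yf_k|\le Cy$, and the $f_k$ are equi-Lipschitz. So $\phi_k\to h$ locally uniformly away from $L$, where $\mathcal L_{-1}(U_th)=0$ off the thin space.

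Let $h_0(x',\rho)$ be the value of $h$ at the thin point $(x',\rho)$. It is harmonic, because $U_t=1$ at such points. By \eqref{e:polar}, $W=U_t(h-h_0)$ solves $\mathcal L_{-1}W=0$ for $y>0$. It is bounded and vanishes continuously on $\B_1\setminus L$. Subtract from $\pm W$ a small multiple of the Poisson extension of $|x_n|^{-1/2}$, which tends to $+\infty$ at $L$, and use \eqref{e:bar}. This gives $|W|\le Cy^2$ in $B_{3/4}$.

Since $U_t\ge cy^2/\rho^2$, we obtain \eqref{e:ang}. Steps 3 and 4 of the proof of Proposition \ref{p:lin} use only \eqref{e:ang}, the harmonicity of $h_0$, and Lemma \ref{l:mp}, whose constants are uniform in $s$. So the conclusion of the proposition holds.

\emph{Step 4: conclusion.} The functions $\phi_k$ are $1$-homogeneous, so $h$ is too. The expansion in Proposition \ref{p:lin} then forces $h=\xi\cdot x'$. Let $\tilde e_k$ be the unit vector in the direction $e_n+\eps_k(\xi,0)$. We get $|\psi_{u_k}-x\cdot\tilde e_k|=o(\eps_k)$ in $B_{1/2}$, and hence in $B_1$ by homogeneity. This contradicts the definition of $\eps_k$.
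\end{proof}

\section{Future directions}

Our results leave the value of $n^*(s)$ undetermined. Theorem \ref{t:s1} gives no explicit $s_0$, and it does not produce a singular cone in dimension $7$. Away from $s=1$ we have only $n^*(s)\ge3$. It would also be interesting to know whether Proposition \ref{p:weiss} yields rectifiability of $\Sigma(u)$, which is proved for minimizers in \cite{EKPSS}.

\appendix
\section{A calibration for the half-space solution}

\begin{proof}[Proof of Lemma \ref{l:calib}]
We may assume that $v$ is even and nonnegative, and we work in $y>0$. Let
\[
\mathbf F(z,y)=2y^a\int_0^z\mathbf V_e(\zeta,y)\,d\zeta .
\]
If $z=U(t,y)$, the last component of $\mathbf F$ is
\[
F_{n+1}(z,y)=2\int_{-\infty}^ty^aU_tU_y(\tau,y)\,d\tau=\Phi(t/y).
\]
The function $\Phi$ is increasing, with $\Phi(-\infty)=0$. The substitution $w=U(\tau,1)^{1/s}$ gives
\[
\Phi(+\infty)=4s^2\int_0^\infty\frac{w^{2s-1}}{1+4w^2}\,dw=\frac{\lambda_s}2 .
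\]
From $\La U=0$ we get $\partial_y(y^aU_tU_y)=\frac12y^a\partial_t(U_y^2-U_t^2)$. Differentiating at fixed $z$, we deduce $\partial_yF_{n+1}=-y^a|\mathbf V_e|^2$. Consequently
\[
\operatorname{div}\mathbf F(v(X),y)=y^a\big(|\nabla v|^2-|\nabla v-\mathbf V_e(v,y)|^2\big).
\]
Integrate over $B^\eta=B\cap\{y>\eta\}$. The flux through $\partial B$ depends only on the boundary values. So
\[
D(v,B^\eta)+\int_{B\cap\{y=\eta\}}F_{n+1}(v,\eta)\,dx-\E_e(v,B^\eta)
\]
takes the same value for $v$ and for $u$.

Now let $\eta\to0$. For a.e.\ $x$,
\[
|v(x,\eta)-v(x,0)|\le C\eta^s\Big(\int_0^\eta y^av_y^2\,dy\Big)^{1/2}=o(\eta^s).
\]
By the formula for $\psi_v$, the ratio $\psi_v(x,\eta)/\eta$ thus tends to $+\infty$ if $v(x,0)>0$, and to $-\infty$ if $v(x,0)=0$. Here we set $\psi_v=-\infty$ where $v=0$. By dominated convergence, the middle term tends to $\frac{\lambda_s}2|B\cap\{v(\cdot,0)>0\}|$, and likewise for $u$. Dropping the term $\E_e(v,B^\eta)\ge0$ and doubling gives $J(u,B)\le J(v,B)+\E_e(u,B)$.
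\end{proof}

\end{document}
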